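\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathscr H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\vskip.15cm\noindent{\bf #1:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The Sharp Damping Threshold for Global Well-Posedness\\ of an Inextensible Cantilever}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
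\noindent We study the inextensible cantilever with nonlinear stiffness, nonlinear inertia, and damping $k\cA^\alpha w_t$, where $\cA$ is the clamped-free beam operator and $0\le\alpha\le1$. For Kelvin-Voigt damping ($\alpha=1$), Deliyianni and Webster obtained local solutions from data in $\cD(\cA^2)^2$, and global solutions when such data are small. We prove that the model is globally well-posed for all finite energy data and all loads in $L^1_tL^2_x$ if and only if $k>0$ and $\alpha\ge1/2$. In that range weak solutions are unique, satisfy the energy identity, remain strong if they start so, and decay exponentially when unloaded, whatever their size. Outside that range, and in particular without damping, strong solutions still exist locally and are unique. However, an arbitrarily small load can then drive a fixed amount of energy to infinite frequency in finite time.
\\[.15cm]
\noindent{\bf Key terms}: inextensible cantilever, nonlinear inertia, structural damping, global well-posedness, energy cascade
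\\[.15cm]
\noindent{\bf MSC 2020}: 74H20, 74K10, 35L77, 35B44, 35B40
\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}
A beam with a free end can bend a long way while hardly changing its length. Models for fluttering cantilevers therefore treat the centerline as inextensible \cite{inext1,dghw}. Every transverse motion then drags the beam along its axis, and the inertia of this axial motion acts back on the deflection through a nonlocal term containing the acceleration. The existing theory controls that term with the strongest of the usual damping mechanisms, and is global in time only near equilibrium. Since the model is meant for large deflections, one would like a global theory for data of any size, and one would like to know how much damping it requires. This paper answers both questions in the finite energy space.

\subsection{Large Deflections of Cantilevers}
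With $w$ the transverse and $u$ the axial displacement, the {\bf equations of motion} on $(0,L)$ are
\begin{equation}\label{pde}
\begin{cases}
\displaystyle w_{tt}+D\partial_x^2\big[(1+w_x^2)w_{xx}\big]-D\partial_x\big[w_xw_{xx}^2\big]+\partial_x\Big[w_x\int_x^Lu_{tt}\,d\xi\Big]+k\cA^\alpha w_t=p,\\[.15cm]
\displaystyle u=-\frac12\int_0^xw_x^2\,d\xi,\\[.2cm]
w=w_x=0\text{ at }x=0,\qquad w_{xx}=w_{xxx}=0\text{ at }x=L,\qquad (w,w_t)|_{t=0}=(w_0,w_1).
\end{cases}
\end{equation}
Here $D>0$, $k\ge0$, $0\le\alpha\le1$, and $\cA$ is $\partial_x^4$ with the above boundary conditions.

The mathematical theory of \eqref{pde} is due to Deliyianni and Webster \cite{DW}, following the announcement in \cite{dghw}. For $\alpha=1$ and $k>0$ they prove local well-posedness when $(w_0,w_1)\in\cD(\cA^2)^2\subset H^8\times H^8$ and $p\in H^3_tL^2_x$ \cite[Theorem 5.1]{DW}. They prove global existence and exponential decay when such data are small and $p=0$ \cite[Theorem 6.1]{DW}. Without damping, they obtain local strong solutions after deleting the nonlinear inertia. That simplified beam was later coupled to a potential flow by Deliyianni, Lasiecka and Webster \cite{DLW}, again locally in time. To our knowledge the results of \cite{DW} are still the best available for the full model. Finite energy solutions, weaker or no damping, and blow-up are listed as open problems in \cite[Section 7]{DW}.

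For the related equations of the exact elastica, Caflisch and Maddocks \cite{CM} proved global existence in the plane with rotational inertia, and Burchard and Thomas \cite{BT} proved local well-posedness for closed curves without it.

Our negative result is closest to work of Ghisi and Gobbino on Kirchhoff equations. In \cite{GG1} they showed that rescaled copies of a heteroclinic orbit between two modes can be glued into a forced solution that blows up. In \cite{GG2} they obtained such an orbit for a suitably constructed nonlinearity. We take the gluing idea from them. In \eqref{pde} the nonlinearity is prescribed and does not preserve the span of a set of modes, so both the orbit and the passage to the PDE need different arguments.

\subsection{The Analysis at Hand}
Sections \ref{model} and \ref{setup} describe the model and the notions of solution. Each of the next four sections contains one theorem, an outline, and a proof.

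Section \ref{secweak} proves {\em global well-posedness for all finite energy data} and all $p\in L^1_tL^2_x$ when $k>0$ and $\alpha\ge1/2$. Uniqueness holds among all weak solutions.

Section \ref{secstrong} proves {\em local well-posedness of strong solutions for every $k\ge0$ and every $\alpha$}, and shows that they are global when $k>0$ and $\alpha\ge1/2$.

Section \ref{secdecay} proves {\em exponential decay for data of any size} when $k>0$ and $\alpha\ge1/2$.

Section \ref{seccascade} proves that {\em the threshold is sharp}: the global theorem of Section \ref{secweak} is false if $k=0$ or $\alpha<1/2$. The counterexample uses a load that is small in $L^q_tL^2_x$ for some $q>1$. We do not decide whether unloaded smooth solutions can blow up; see Section \ref{open}.

\subsection{Novel Contributions and Technical Challenges}
The {\bf main difficulties} are the following.
\begin{itemize}
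\item Nonlinear inertia is critical at finite energy, so it does not become a perturbation on short time intervals. Damping with $\alpha=1/2$ has exactly the same strength.
\item For $\alpha<1$ the velocity of a weak solution is not an admissible multiplier.
\item A counterexample must transfer energy through infinitely many scales with summable losses.
\end{itemize}
The {\bf new ingredients} are the following.
\begin{itemize}
\item Dissipation gives every weak solution half a time derivative in the energy space. This yields the energy identity and continuity, after which coefficients can be frozen to prove uniqueness.
\item The axial velocity is controlled by $\|w_{xx}\|\,\|w_t\|$, with no derivative on $w_t$. This removes damping from the local theory.
\item At large energy, the return map for two wave packets of nearby frequencies is close to the Chirikov standard map. This produces an orbit that transfers all the energy from one packet to the other.
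\end{itemize}

\section{The PDE Model}\label{model}
\subsection{Inextensibility and Hamilton's Principle}
In \cite{inext1,DW} the constraint $(1+u_x)^2+w_x^2=1$ is replaced by $u_x=-\frac12w_x^2$. Hamilton's principle for the energies
\[
K=\frac12\int_0^L(w_t^2+u_t^2)\,dx,\qquad U=\frac D2\int_0^L(1+w_x^2)w_{xx}^2\,dx
\]
then gives the conservative part of \eqref{pde}. Measuring $x,u,w$ in units of $L$ and time in units of $L^2/\sqrt D$ only rescales $k$ and $p$. {\em We therefore take $D=L=1$ from now on.}

\subsection{Damping}
The values $\alpha=0,\frac12,1$ give frictional, square root, and Kelvin-Voigt damping. For the linear beam, $\alpha\ge1/2$ is the range in which the semigroup is analytic \cite{CT}, although that problem is well-posed for all $k\ge0$ and all $\alpha$. The role of $1/2$ in \eqref{pde} is suggested by a wave packet of unit energy and wavelength $\lambda^{-1/2}$. Its acceleration, bending force and nonlinear inertia all have size $\lambda$ in $L^2$, while its damping has size $\lambda^{2\alpha}$.

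\section{Functional Setup and Key Notions}\label{setup}
\subsection{Spaces and Operators}
Let $H=L^2(0,1)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. The operator $\cA$ is positive and self-adjoint with compact inverse. Let $P_n$ be the projection onto its first $n$ eigenfunctions. Put
\[
V_s=\cD(\cA^{s/4}),\qquad \|f\|_s=\|\cA^{s/4}f\|,\qquad V=V_2=\{f\in H^2:f(0)=f_x(0)=0\},\qquad \sH=V\times H .
\]
Then $\|f\|_2=\|f_{xx}\|$ and, by interpolation, $\|f_x\|\le C\|f\|_1$. We write $V_{-s}$ for the dual of $V_s$, $\langle\cdot,\cdot\rangle$ for the pairing of $V'$ and $V$, and $L^qX$ for $L^q(0,T;X)$. The damping form is $b(f,g)=k(\cA^{\alpha/2}f,\cA^{\alpha/2}g)$. In Sections \ref{setup}--\ref{secstrong}, constants may depend on $k$, $\alpha$ and on bounds for the energy and the total dissipation.

The inertia is described by the symmetric bilinear map
\[
B(f,g)(x)=-\int_0^xf_xg_x\,d\xi=-f_x(x)g(x)+\int_0^xf_{xx}g\,d\xi,\qquad f,g\in V .
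\]
The two expressions give
\begin{equation}\label{B}
\|B(f,g)\|\le C\|f\|_1\|g\|_1,\qquad \|B(f,g)\|\le C\|f\|_2\|g\|,
\end{equation}
and we extend $B$ accordingly by continuity and symmetry. Moreover,
\begin{equation}\label{Bc}
\text{for each $g\in H$, the map $B(\cdot,g):V\to H$ is compact.}
\end{equation}
Indeed, this map is bounded on $H$ if $g\in V$, and it depends continuously on $g\in H$ in operator norm.

\subsection{Energies}
For $Y=(w,v)\in\sH$ set
\[
K(w,v)=\tfrac12\|v\|^2+\tfrac12\|B(w,v)\|^2,\qquad U(w)=\tfrac12\|w_{xx}\|^2+\tfrac12\|w_xw_{xx}\|^2,
\]
and $E=K+U$, $\cL=K-U$. These are continuous polynomials on $\sH$, so they and their derivatives are Lipschitz on bounded sets. Define the mass operator $M(w)\ge I$ on $H$ and the force $F(Y)\in V'$ by
\[
(M(w)v,\psi)=(v,\psi)+(B(w,v),B(w,\psi)),\qquad \langle F(Y),\phi\rangle=\langle U'(w),\phi\rangle-(B(w,v),B(\phi,v)).
\]
Thus $d\cL(Y)(\phi,\psi)=(M(w)v,\psi)-\langle F(Y),\phi\rangle$. We have
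\begin{equation}\label{U2}
U''(w)(z,\phi)=\int_0^1\Big[(1+w_x^2)z_{xx}\phi_{xx}+2w_xw_{xx}(z_x\phi_{xx}+z_{xx}\phi_x)+w_{xx}^2z_x\phi_x\Big]dx .
\end{equation}
Since $\|z_x\|_{L^\infty}\le\varepsilon\|z\|_2+C_\varepsilon\|z\|$, it follows that $U''(w)(z,z)\ge\frac12\|z\|_2^2-C\|z\|^2$ for $w$ in bounded subsets of $V$. On such sets, therefore,
\begin{equation}\label{gard}
\begin{aligned}
\langle U'(w+z)-U'(w),z\rangle&\ge\tfrac12\|z\|_2^2-C\|z\|^2,\\
U(w+z)-U(w)-\langle U'(w),z\rangle&\ge\tfrac14\|z\|_2^2-C\|z\|^2 .
\end{aligned}
\end{equation}
The map $U':V_4\to H$ is continuous, and interpolation gives
\begin{equation}\label{U1}
U'(w)=(1+w_x^2)\partial_x^4w+4w_xw_{xx}w_{xxx}+w_{xx}^3,\qquad \|4w_xw_{xx}w_{xxx}+w_{xx}^3\|\le C\|w\|_2^{9/4}\|w\|_4^{3/4}.
\end{equation}

\begin{lemma}\label{RR}
Suppose $w^n\rightharpoonup w$ in $V$, $M(w^n)v^n\rightharpoonup M(w)v$ in $H$, and $\limsup E(w^n,v^n)\le E(w,v)$. Then $(w^n,v^n)\to(w,v)$ in $\sH$.
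\end{lemma}
\begin{proof}
By \eqref{Bc}, $K(w^n,v)\to K(w,v)$. Hence
\[
\tfrac12\|v^n-v\|^2\le K(w^n,v^n)-(M(w^n)v^n,v)+K(w^n,v)=K(w^n,v^n)-K(w,v)+o(1).
\]
By \eqref{gard}, $\frac14\|w^n-w\|_2^2\le U(w^n)-U(w)+o(1)$. Add the two inequalities.
\end{proof}

\subsection{Definition of Solutions}
\begin{definition}
Let $(w_0,w_1)\in\sH$ and $p\in L^1H$. A {\em weak solution} on $[0,T]$ is a function $w$ with $Y=(w,w_t)\in L^\infty\sH$ and $kw_t\in L^2V_{2\alpha}$, whose momentum $\Pi=M(w)w_t$ satisfies
\begin{equation}\label{eq}
\Pi_t+F(Y)+k\cA^\alpha w_t=p\quad\text{in }\cD'(0,T;V'),\qquad w(0)=w_0,\quad\Pi(0)=M(w_0)w_1 .
\end{equation}
\end{definition}
Here $w$ is weakly continuous in $V$ and $\Pi$ is weakly continuous in $H$. We fix $Y(t)$ for {\em every} $t$ by setting $w_t(t)=M(w(t))^{-1}\Pi(t)$, and write $E(t)=E(Y(t))$ and $u_t=B(w,w_t)$. Mollifying the test function in time shows that, whenever $(\phi,\phi_t)\in L^2\sH$,
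\begin{equation}\label{test}
(\Pi,\phi)\Big|_s^t+\int_s^t\big[\langle F(Y),\phi\rangle-(\Pi,\phi_t)+b(w_t,\phi)\big]=\int_s^t(p,\phi).
\end{equation}
The {\em energy identity} is
\begin{equation}\label{EI}
E(t)+k\int_0^t\|w_t\|_{2\alpha}^2=E(0)+\int_0^t(p,w_t)\qquad\text{for all }t\in[0,T].
\end{equation}
The {\em energy inequality} is the same relation with $\le$, for almost every $t$. Neither is part of the definition.

\begin{definition}
A {\em strong solution} on $[0,T]$ is a weak solution with
\[
Y_t\in L^\infty\sH,\qquad w\in L^2V_4,\qquad kw_t\in L^2V_{4\alpha},\qquad kw_{tt}\in L^2V_{2\alpha}.
\]
\end{definition}
For strong solutions \eqref{eq} reads
\begin{equation}\label{eq2}
(w_{tt},\phi)+(u_{tt},B(w,\phi))+\langle U'(w),\phi\rangle+b(w_t,\phi)=(p,\phi),\qquad u_{tt}=B(w,w_{tt})+B(w_t,w_t).
\end{equation}
Since $(u_{tt},B(w,\phi))=-(w_x\int_x^1u_{tt},\phi_x)$, they satisfy \eqref{pde} almost everywhere, with all four boundary conditions. Taking $\phi=w_t$ gives \eqref{EI}. For $\alpha=1$ and $k>0$ they are strong solutions in the sense of \cite{DW}.

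\section{Finite Energy Solutions: $k>0$, $\alpha\ge1/2$}\label{secweak}
\subsection{Precise Statement of the Theorem}
\begin{theorem}\label{thweak}
Let $k>0$ and $1/2\le\alpha\le1$. For every $(w_0,w_1)\in\sH$, every $T>0$ and every $p\in L^1(0,T;H)$, problem \eqref{pde} has exactly one weak solution on $[0,T]$. It satisfies $Y\in C([0,T];\sH)$ and the energy identity \eqref{EI}. The map
\[
\sH\times L^1(0,T;H)\to C([0,T];\sH),\qquad (w_0,w_1,p)\mapsto Y,
\]
is continuous. If $p\in L^2(0,T;H)$, then $Y_t\in L^2_{loc}((0,T);\sH)$.
\end{theorem}

\begin{remark}
The proof uses only that $b$ is symmetric and that $b(f,f)$ is comparable to $\|f\|_{2\alpha}^2$. It therefore also covers the damping $-k_1w_{xxt}$, understood through the form $k_1(f_x,g_x)$ on $V_1=\{f\in H^1:f(0)=0\}$.
\end{remark}

\subsection{Proof Outline}
We first show that Galerkin approximations converge strongly. We then take an arbitrary weak solution and show that every time is a Lebesgue point of $Y$, and that $\|Y(\cdot+h)-Y\|_{L^2\sH}=o(h^{1/2})$. The energy identity follows by an argument in the spirit of \cite{CET}, and continuity follows from Lemma \ref{RR}. Finally we use continuity to freeze coefficients, as is done for uniqueness in critical spaces for the Navier-Stokes equations \cite{Mon}.

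If $P$ is the spectral projection of $\cA^\alpha$ on $[0,\Theta]$, then, because $\alpha\ge1/2$,
\begin{equation}\label{bern}
\|Pf\|_{2\alpha}\le\Theta^{1/2}\|f\|,\qquad\|Pf\|_2\le C\Theta\|f\|,\qquad\|(1-P)f\|\le\Theta^{-1/2}\|f\|_{2\alpha},\qquad \|f\|_1\le C\|f\|_{2\alpha}.
\end{equation}

\subsection{Proof of Theorem \ref{thweak}}
\subsubsection{Existence}
\step{Step 1 - Approximants} Let $w^n=P_nw^n$ solve \eqref{eq2} for all $\phi=P_n\phi$, with data $(P_nw_0,P_nw_1)$. The mass matrix is bounded below by the identity, so this ODE is locally solvable. Its solution satisfies \eqref{EI}, which gives
\[
\sqrt{2E(Y^n(t))}\le\sqrt{2E(Y^n(0))}+\|p\|_{L^1H}.
\]
Thus $Y^n$ exists on $[0,T]$ and is bounded in $L^\infty\sH$, and $w^n_t$ is bounded in $L^2V_{2\alpha}$. The momenta $\Pi^n=M(w^n)w_t^n$ are bounded in $L^\infty H$, and by the equation each of their Fourier coefficients is equicontinuous in time. Along a subsequence,
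\begin{equation}\label{conv}
w^n\to w\ \text{in }C([0,T];V_1),\qquad w^n_t\rightharpoonup w_t\ \text{in }L^2V_{2\alpha},\qquad \Pi^n\ \text{converges in }C([0,T];V_{-1}).
\end{equation}

\step{Step 2 - Strong Convergence} With $g^n=w_t^n-w_t$,
\[
\int_0^T\|g^n\|^2\le\int_0^T(M(w^n)g^n,g^n)=\int_0^T\big[(\Pi^n,g^n)-(w_t,g^n)-(B(w^n,w_t),B(w^n,g^n))\big].
\]
By \eqref{conv} and the first bound in \eqref{B}, each term pairs a strongly convergent sequence with a weakly null one. So $w^n_t\to w_t$ in $L^2H$.

Now let $z^n=w^n-P_nw$. Then $z^n\to0$ in $C([0,T];V_1)$ and weakly in $L^2V$, $z_t^n\to0$ in $L^2H$, and $z^n(0)\to0$ in $V$. Use $z^n$ as the test function in \eqref{test} for $w^n$. We have $\|B(z^n,w^n_t)\|\le C\|z^n\|_1\|w_t^n\|_1$ and $\int_0^Tb(P_nw_t,z^n)\to0$, so
\[
\int_0^T\langle U'(w^n),z^n\rangle+\frac k2\|z^n(T)\|_{2\alpha}^2\longrightarrow0 .
\]
Also $\int_0^T\langle U'(P_nw),z^n\rangle\to0$. By \eqref{gard}, $z^n\to0$ in $L^2V$. Hence $Y^n\to Y$ in $L^2\sH$. We can now pass to the limit in $\Pi^n$ and $F(Y^n)$, and \eqref{conv} gives the initial conditions. So $w$ is a weak solution.

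\subsubsection{Energy Identity and Continuity}
Let $w$ be {\em any} weak solution, and write $\Delta_hf(t)=f(t+h)-f(t)$. Norms of differences are taken over the times at which they are defined. Choose $\eta=\eta(h)>0$, tending to zero with $h$, such that
\[
\sup_{|I|\le2h}\big(\|w_t\|_{L^2(I;V_{2\alpha})}+\|p\|_{L^1(I;H)}\big)+\|\Delta_hw_t\|_{L^2V_{2\alpha}}+\|\Delta_hp\|_{L^1H}\le\eta,
\]
where $I$ ranges over intervals. Let $P$ be the projection in \eqref{bern} with $\Theta=\eta/h$. Note that
\begin{equation}\label{incr}
\|w(t)-w(s)\|\le Ch,\quad\|w(t)-w(s)\|_{2\alpha}\le Ch^{1/2}\eta\quad(|t-s|\le2h),\qquad\|\Delta_hw\|_{L^2V_{2\alpha}}\le Ch .
\end{equation}

\step{Step 3 - Every Time is a Lebesgue Point} Fix $t_0\in[0,T]$. Let $I\subset[0,T]$ be an interval of length $h$ with endpoints $t_0$ and $t_1$, in either order. We claim that
\begin{equation}\label{leb}
\int_I\|Y(t)-Y(t_0)\|_{\sH}^2\,dt=o(h).
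\end{equation}
By \eqref{eq} and \eqref{bern}, for $t,s\in I$ and small $h$,
\[
\|P(\Pi(t)-\Pi(s))\|\le\eta+C\Theta h+C(\Theta h)^{1/2}\eta\le C\eta,\qquad \int_I\|(1-P)w_t\|\le h\eta^{1/2}.
\]
As $\Pi$ and $w_t$ are bounded in $H$, this gives
\begin{equation}\label{key}
\int_I\big|(\Pi(t)-\Pi(s),w_t(t))\big|\,dt=o(h),\qquad\text{uniformly in }s\in I .
\end{equation}
Use \eqref{test} on $I$ with $\phi=w-w(t_0)$. The terms containing $\Pi$ add up to $\int_I(\Pi(t_1)-\Pi(t),w_t)\,dt=o(h)$. By \eqref{incr} and \eqref{B}, the integrals of $b(w_t,\phi)$, $(u_t,B(\phi,w_t))$ and $(p,\phi)$ are $O(h\eta)$. Hence $\int_I\langle U'(w),\phi\rangle=o(h)$. Weak continuity gives $\int_I\langle U'(w(t_0)),\phi\rangle=o(h)$, so \eqref{gard} yields $\int_I\|\phi\|_2^2=o(h)$. Finally,
\[
\|w_t(t)-w_t(t_0)\|^2\le\big(\Pi(t)-\Pi(t_0),w_t(t)-w_t(t_0)\big)+C\|\phi(t)\|_2 .
\]
Integrating, and using \eqref{key} and the weak continuity of $\Pi$, we obtain \eqref{leb}.

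\step{Step 4 - Half a Derivative in Time} We claim that
\begin{equation}\label{half}
\|\Delta_hY\|_{L^2\sH}=o(h^{1/2}).
\end{equation}
Put $z=\Delta_hw$ and $N(h)=\|z_t\|_{L^2H}$. Subtract \eqref{test} from its translate and test with $z$ on $(0,T-h)$. The endpoint terms $(\Delta_h\Pi,z)$ are $o(h)$, because there $\Delta_h\Pi\rightharpoonup0$ while $z/h$ converges in $H$ by \eqref{leb}. The damping contributes $\frac k2\|z\|_{2\alpha}^2\big|_0^{T-h}=o(h)$, and the load contributes $O(h\eta)$. Therefore
\[
\int\langle\Delta_hU'(w),z\rangle=\int\Big[(\Delta_h\Pi,z_t)+(\Delta_hu_t,B(z,w_t))+(u_t(\cdot+h),B(z,z_t))\Big]+o(h).
\]
Here $\|\Delta_h\Pi\|+\|\Delta_hu_t\|\le C(\|z\|_2+\|z_t\|)$, and $\int\|B(z,w_t)\|^2\le Ch\eta^2$ by \eqref{B} and \eqref{incr}. Young's inequality and \eqref{gard} give
\begin{equation}\label{equi}
\|\Delta_hY\|_{L^2\sH}\le CN(h)+o(h^{1/2}).
\end{equation}

To estimate $N$, consider the second difference $g=\Delta_h^2w_t$ on $(0,T-2h)$. Its high modes satisfy $\|(1-P)g\|_{L^2H}\le2(h\eta)^{1/2}$. For the low modes write
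\[
\Delta_h^2\Pi=M(w)g+e_2-2e_1,\qquad e_m(t)=\big[M(w(t+mh))-M(w(t))\big]w_t(t+mh).
\]
With $f=\Delta_{mh}w(t)$ we have
\[
(e_m(t),\psi)=\big(B(f,w_t(t+mh)),B(w(t),\psi)\big)+\big(u_t(t+mh),B(f,\psi)\big).
\]
Hence $\|Pe_m(t)\|\le C\|f\|_1(\|w_t(t+mh)\|_1+\Theta^{1/2})$, and \eqref{incr} gives $\|Pe_m\|_{L^2H}=o(h^{1/2})$. Next, $\Delta_h^2\Pi(t)=\int_t^{t+h}\Delta_h(p-k\cA^\alpha w_t-F)$, so by \eqref{bern} and \eqref{equi},
\[
\|P\Delta_h^2\Pi\|_{L^2H}\le h^{1/2}\eta+Ch\Theta^{1/2}\eta+Ch\Theta\|\Delta_hY\|_{L^2\sH}\le C\eta N(h)+o(h^{1/2}).
\]
Since $M\ge I$, we have $\|g\|\le\|PM(w)g\|+C\|(1-P)g\|$. Altogether, $\|g\|_{L^2H}\le C\eta N(h)+o(h^{1/2})$.

We conclude as in Marchaud's inequality. Use $2\Delta_h=\Delta_{2h}-\Delta_h^2$ on $(0,T-2h)$, and \eqref{leb} with $t_0=T$ on $(T-2h,T-h)$. This gives
\[
2N(h)\le N(2h)+C\eta N(h)+o(h^{1/2}).
\]
So $n(h)=h^{-1/2}N(h)$ satisfies $n(h)\le\frac34n(2h)+o(1)$ for small $h$. As $n$ is bounded away from $h=0$, iteration gives $n(h)\to0$. With \eqref{equi}, this proves \eqref{half}.

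\step{Step 5 - Energy Identity} Let $\chi\in C_c^\infty(0,T)$ and take $\phi=\chi\Delta_hw/h$ in \eqref{test}:
\[
-\int\chi'\Big(\Pi,\frac{\Delta_hw}h\Big)-\frac1h\int\chi\,d\cL(Y)\Delta_hY+\int\chi\, b\Big(w_t,\frac{\Delta_hw}h\Big)=\int\chi\Big(p,\frac{\Delta_hw}h\Big).
\]
We have $d\cL(Y)\Delta_hY=\Delta_h\cL(Y)+O(\|\Delta_hY\|_\sH^2)$. By \eqref{half}, the first two terms tend to $-\int\chi'[(\Pi,w_t)-\cL]=-\int\chi'E$. So $E$ agrees almost everywhere with an absolutely continuous function whose derivative is $(p,w_t)-b(w_t,w_t)$. By \eqref{leb} they agree at every point of $[0,T]$, which proves \eqref{EI}. Since $E$ is continuous and $w,\Pi$ are weakly continuous, Lemma \ref{RR} gives $Y\in C([0,T];\sH)$.

\subsubsection{Uniqueness, Smoothing, and Continuous Dependence}
For two weak solutions $w,\tilde w$ put $z=w-\tilde w$ and $Z=(z,z_t)$, and define the bilinear forms on $\sH$
\[
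\fa(t)=-\int_0^1d^2\cL\big(\tilde Y(t)+\sigma Z(t)\big)\,d\sigma .
\]
For functions of $t\in\R$ let $[\zeta]_\gamma=\|e^{-\gamma t}(\zeta,\zeta_t)\|_{L^2(\R;\sH)}$.

\step{Step 6 - Frozen Coefficients} The following estimate is the basis for both uniqueness and smoothing.
\begin{lemma}\label{frozen}
For each $Y_*\in\sH$ there are a ball $\mathcal O$ centered at $Y_*$ and constants $\gamma_0,C>0$ with the following property. Let $\zeta\in L^2(\R;V)$ have compact support, with $\zeta_t\in L^2(\R;V_{2\alpha})$, and suppose $Y,\tilde Y\in\mathcal O$ on that support. Then for all $\gamma\ge\gamma_0$,
\[
[\zeta]_\gamma\le C\sup_{[\phi]_{-\gamma}\le1}|\mathcal R(\phi)|,\qquad \mathcal R(\phi)=\int_\R\Big[\fa(t)\big((\zeta,\zeta_t),(\phi,\phi_t)\big)+b(\zeta_t,\phi)\Big]dt .
\]
\end{lemma}
\begin{proof}
It suffices to treat the constant form $\fa_*=-d^2\cL(Y_*)$, since the contribution of $\fa(t)-\fa_*$ is absorbed when $\mathcal O$ is small. Extend all forms complex bilinearly. For $s\in\mathbb C$ and $f,\phi$ in the complexification of $V$, put
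\[
a_s(f,\phi)=\fa_*\big((f,sf),(\bar\phi,-s\bar\phi)\big)+s\,b(f,\bar\phi),\qquad |f|_s^2=\|f\|_2^2+|s|^2\|f\|^2 .
\]
By Plancherel's theorem, applied to $e^{-\gamma t}\zeta$ and $e^{\gamma t}\phi$, it is enough to show that
\begin{equation}\label{res}
|f|_s\le C\sup_{|\phi|_s\le1}|a_s(f,\phi)|\qquad\text{for }\operatorname{Re}s\ge\gamma_0 .
\end{equation}
Write $Y_*=(w_*,v_*)$. The Hessian of $K$ at $Y_*$, evaluated on $(f,f')$ and $(\phi,\phi')$, is
\[
(f',\phi')+\big(B(w_*,f')+B(f,v_*),B(w_*,\phi')+B(\phi,v_*)\big)+\big(B(w_*,v_*),B(f,\phi')+B(\phi,f')\big).
\]
The last term drops out of $a_s$ because $B$ is symmetric. So the principal part of $a_s$ is
\[
a_s^0(f,\phi)=s^2(M(w_*)f,\bar\phi)+s\,b(f,\bar\phi)+\big((1+w_{*x}^2)f_{xx},\bar\phi_{xx}\big).
\]
Indeed, \eqref{Bc} gives $\|B(f,v_*)\|+\|f_x\|_{L^\infty}\le\varepsilon\|f\|_2+C_\varepsilon\|f\|$. Together with \eqref{U2}, this shows that $|(a_s-a_s^0)(f,\phi)|\le o(1)|f|_s|\phi|_s$ as $|s|\to\infty$. It remains to prove \eqref{res} for $a_s^0$.

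Let $\cN=\sup_{|\phi|_s\le1}|a^0_s(f,\phi)|$. All three terms of $\operatorname{Re}(\bar sa_s^0(f,f))$ are nonnegative. This gives the first of the following bounds, and the second then follows from the formula for $a_s^0(f,f)$:
\[
k|s|\,\|f\|_{2\alpha}^2\le\cN|f|_s,\qquad\|f\|_2^2\le2\cN|f|_s+C|s|^2\|f\|^2 .
\]
Use \eqref{bern} with $\Theta=\varepsilon|s|$, $0<\varepsilon<1$. Then $|s|\,\|(1-P)f\|\le C_\varepsilon(\cN|f|_s)^{1/2}$. Taking $\phi=Pf$ and using $M(w_*)\ge I$, we get
\[
|s|\,\|Pf\|\le C\big(\cN+|s|\,\|(1-P)f\|+|s|^{1/2}\|f\|_{2\alpha}+\varepsilon\|f\|_2\big),
\]
with $C$ independent of $\varepsilon$. Thus $|f|_s\le C\cN+C_\varepsilon(\cN|f|_s)^{1/2}+C\varepsilon|f|_s$, and a small $\varepsilon$ gives $|f|_s\le C\cN$.
\end{proof}

We apply the lemma to $\zeta=\chi z$, with $\chi$ a smooth cutoff in time. Test both equations with $\chi\phi$ and subtract. When there are no endpoint terms, this gives
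\begin{equation}\label{R}
\mathcal R(\phi)=\int(p-\tilde p,\chi\phi)+\int\chi'\Big[(\Pi-\tilde\Pi,\phi)+\fa(t)\big((0,z),(\phi,\phi_t)\big)+b(z,\phi)\Big].
\end{equation}

\step{Step 7 - Uniqueness} Suppose $p=\tilde p$ and $Y(t_0)=\tilde Y(t_0)=Y_*$, with $t_0<T$. By Step 5, both solutions stay in $\mathcal O$ on some interval $[t_0,t_0+3\tau]$. Extend $z$ by zero to $t<t_0$. Let $\chi=1$ for $t\le t_0+2\tau$ and $\chi=0$ for $t\ge t_0+3\tau$. The endpoint term at $t_0$ vanishes, so Lemma \ref{frozen} and \eqref{R} give
\[
e^{-\gamma(t_0+\tau)}\|Z\|_{L^2(t_0,t_0+\tau;\sH)}\le Ce^{-\gamma(t_0+2\tau)}\qquad(\gamma\ge\gamma_0).
\]
Letting $\gamma\to\infty$, we find $Z=0$ on $[t_0,t_0+\tau]$. Since $Z$ is continuous, uniqueness on $[0,T]$ follows.

\step{Step 8 - Smoothing} Let $p\in L^2H$, suppose $Y\in\mathcal O$ on an open interval $I$, and let $\chi\in C_c^\infty(I)$ equal one on $I'$. Apply \eqref{R} to the solutions $w(\cdot+h)$ and $w$. In the terms containing $\Delta_hp$ and $\Delta_h\Pi$, move the difference onto $\chi\phi$ and $\chi'\phi$, which lie in $H^1(I;H)$. In the other two terms use $z=\int_t^{t+h}w_t$. Take $\gamma=\gamma_0$ in Lemma \ref{frozen}, divide by $h$, and let $h\to0$. Since $\|\Pi\|\le C\|w_t\|_{2\alpha}$, we obtain
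\begin{equation}\label{smooth}
\|Y_t\|_{L^2(I';\sH)}\le C\big(\|p\|_{L^2(I;H)}+\|w_t\|_{L^2(I;V_{2\alpha})}\big).
\end{equation}
For fixed $Y_*$, the constant is unchanged when $I$ and $I'$ are translated together. By continuity of $Y$, such intervals $I'$ cover $(0,T)$.

\step{Step 9 - Continuous Dependence} Let the data and loads of solutions $w^n$ converge to those of $w$. Steps 1 and 2 apply with $P_n$ replaced by the identity. By uniqueness, \eqref{conv} holds for the whole sequence, with limits $w$ and $\Pi$. If $t_n\to t$, then \eqref{EI} and weak lower semicontinuity of the dissipation give $\limsup E(Y^n(t_n))\le E(Y(t))$. By Lemma \ref{RR}, $Y^n(t_n)\to Y(t)$. Hence $Y^n\to Y$ uniformly on $[0,T]$. \qed

\section{Strong Solutions With or Without Damping: $k\ge0$}\label{secstrong}
\subsection{Precise Statement of the Theorem}
\begin{theorem}\label{thstrong}
Let $k\ge0$ and $0\le\alpha\le1$. Let $w_0\in\cD(\cA)$, $w_1\in V$, $kw_1\in\cD(\cA^\alpha)$, and $p\in W^{1,1}_{loc}([0,\infty);H)$. There is a maximal time $T^*\in(0,\infty]$ such that \eqref{pde} has a unique strong solution on $[0,T]$ for every $T<T^*$. Moreover:
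\begin{enumerate}
\item[(i)] If $\tilde w$ is a strong solution with load $\tilde p$, and $w$ is any weak solution with load $p\in L^1H$ satisfying the energy inequality, then for almost every $t$
\begin{equation}\label{WS}
\|Y(t)-\tilde Y(t)\|_\sH\le C\Big(\|Y(0)-\tilde Y(0)\|_\sH+\int_0^t\|p-\tilde p\|\Big)\exp\Big(C\int_0^t(1+\|\tilde Y_t\|_\sH)\Big).
\end{equation}
The constant depends only on a bound for the two energies.
\item[(ii)] If $T^*<\infty$, then $\int_0^{T^*}\|Y_t\|_\sH\,dt=\infty$.
\item[(iii)] If $k>0$ and $\alpha\ge1/2$, then $T^*=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Proof Outline}
For existence we use the time-differentiated energy and the multiplier $\cA w$, as in \cite{DW}. The inertial term that is absorbed by damping there is estimated here by \eqref{B}. Part (i) is a relative energy argument in the sense of Dafermos \cite{Daf}. Applied to time translates it gives (ii), and (iii) then follows from the smoothing in Theorem \ref{thweak}.

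\subsection{Proof of Theorem \ref{thstrong}}
\step{Step 1 - Local Existence} We work with the Galerkin approximations on $[0,1]$ and omit the index $n$. Their energies are uniformly bounded. Differentiate \eqref{eq2} in time and take $\phi=w_{tt}$. With $m=B(w,w_{tt})$ and $f=B(w_t,w_t)$, the axial inertia contributes
\[
(m_t+f_t,m)+\tfrac12(m+f,f_t)=\frac d{dt}\Big[\tfrac12\|m\|^2+\tfrac14\|f\|^2\Big]+3(m,B(w_t,w_{tt})).
\]
Set
\[
\cE=C_0+K(w,w_{tt})+\tfrac14\|f\|^2+\tfrac12U''(w)(w_t,w_t),
\]
where $C_0$ is so large that $\cE\ge1+\frac14\|Y_t\|_\sH^2$. By \eqref{B}, $\|B(w_t,w_{tt})\|\le C\|w_t\|_2\|w_{tt}\|$. Therefore
\[
\cE'+k\|w_{tt}\|_{2\alpha}^2=-3(m,B(w_t,w_{tt}))+\tfrac12U'''(w)(w_t,w_t,w_t)+(p_t,w_{tt})\le C\big(\cE^{1/2}+\|p_t\|\big)\cE .
\]
Taking $\phi=w_{tt}(0)$ in \eqref{eq2} at $t=0$ gives
\[
\|w_{tt}(0)\|\le\|p(0)\|+\|U'(P_nw_0)+k\cA^\alpha P_nw_1\|+C\|w_1\|_2 .
\]
So, for large $n$, $\cE$ and $k\int\|w_{tt}\|_{2\alpha}^2$ are uniformly bounded on an interval $[0,T_0]$. Its length depends only on upper bounds for
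\begin{equation}\label{T0}
E(0),\qquad\|w_1\|_2,\qquad\|U'(w_0)+k\cA^\alpha w_1\|,\qquad\|p\|_{W^{1,1}(0,1;H)} .
\end{equation}

By \eqref{B}, equation \eqref{eq2} has the form
\begin{equation}\label{g}
U'(w)+k\cA^\alpha w_t=g,\qquad\|g\|\le\|p\|+C\|Y_t\|_\sH,
\end{equation}
with $P_n$ applied to both sides for the approximants. Multiplying by $\cA w$ and using \eqref{U1}, we get
\begin{equation}\label{H4}
k\frac d{dt}\|w\|_{2+2\alpha}^2+\|w\|_4^2\le C\big(\|g\|^2+\|w\|_2^2\big).
\end{equation}
So the approximants are bounded in $L^2(0,T_0;V_4)$. By the Aubin-Lions lemma a subsequence converges in $L^2\sH$ to a weak solution with the same bounds. For this solution \eqref{g} and \eqref{U1} give $k\cA^\alpha w_t\in L^2H$, so it is strong.

\step{Step 2 - Weak-Strong Stability} Write $v=w_t$, $\tilde v=\tilde w_t$, $z=w-\tilde w$, $Z=(z,z_t)$, and
\begin{align*}
E_{rel}&=K(w,z_t)+U(w)-U(\tilde w)-\langle U'(\tilde w),z\rangle\\
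&=E(Y)-(\Pi,\tilde v)+K(w,\tilde v)-\big[U(\tilde w)+\langle U'(\tilde w),z\rangle\big].
\end{align*}
For $E(Y)$ we use the energy inequality. For the other terms,
\begin{align*}
\frac d{dt}(\Pi,\tilde v)&=(\Pi,\tilde v_t)-\langle F(Y),\tilde v\rangle-b(v,\tilde v)+(p,\tilde v),\\
\frac d{dt}K(w,\tilde v)&=(M(w)\tilde v,\tilde v_t)+(B(w,\tilde v),B(\tilde v,v)),\\
\frac d{dt}\big[U(\tilde w)+\langle U'(\tilde w),z\rangle\big]&=\langle U'(\tilde w),\tilde v\rangle+U''(\tilde w)(z,\tilde v)+(U'(\tilde w),z_t).
\end{align*}
The first identity is \eqref{test}. The others follow by mollifying in time, using \eqref{B} and $U'(\tilde w)\in L^2H\cap W^{1,\infty}V'$. We evaluate $(U'(\tilde w),z_t)$ from \eqref{eq2} for $\tilde w$. Adding, we obtain, in integrated form,
\begin{align*}
E_{rel}'+b(z_t,z_t)\le{}&(p-\tilde p,z_t)+\langle U'(w)-U'(\tilde w)-U''(\tilde w)z,\tilde v\rangle-\big((M(w)-M(\tilde w))\tilde v_t,z_t\big)\\
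&-(B(z,z_t),B(\tilde v,v))-(B(\tilde w,z_t),B(\tilde v,z_t))\\
\le{}&\|p-\tilde p\|\,\|Z\|_\sH+C\|\tilde Y_t\|_\sH\|Z\|_\sH^2 .
\end{align*}
By \eqref{gard}, $E_{rel}+C\|z\|^2$ is comparable to $\|Z\|_\sH^2$ for large $C$. Gr\"onwall's lemma gives \eqref{WS}, and in particular uniqueness.

\step{Step 3 - Continuation} Suppose $T^*<\infty$ and $Y_t\in L^1(0,T^*;\sH)$. Apply \eqref{WS} to $w(\cdot+h)$ and $w$, and divide by $h$. This gives $Y_t\in L^\infty(0,T^*;\sH)$. For almost every $t_1<T^*$, the state $Y(t_1)$ is admissible as initial data, and by \eqref{g} the quantities \eqref{T0} are bounded independently of $t_1$. Step 1 then extends the solution beyond $T^*$. This contradiction proves (ii).

If $k>0$ and $\alpha\ge1/2$, the strong solution coincides with the global solution of Theorem \ref{thweak}. For that solution $Y_t\in L^2_{loc}((0,\infty);\sH)$. So (ii) implies (iii). \qed

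\section{Exponential Decay for Large Data}\label{secdecay}
\subsection{Precise Statement of the Theorem}
\begin{theorem}\label{thdecay}
Let $k>0$, $1/2\le\alpha\le1$ and $p=0$. There is $\omega>0$, independent of the data, such that every weak solution satisfies
\[
E(t)\le C(E(0))\,E(0)\,e^{-\omega t}.
\]
For data as in Theorem \ref{thstrong}, $\|w_t\|_2^2+\|w_{tt}\|^2\le C_we^{-\omega t}$ for almost every $t$, where $C_w$ depends on the solution. If $\alpha=1$, the same bound holds for $\|(w,w_t)\|_{\cD(\cA)^2}^2$.
\end{theorem}

\begin{remark}
The small data decay in \cite{DW} is stated in $\cD(\cA^2)^2$. We make no assertion in that norm. For a smooth unloaded solution, membership in that space imposes the extra relation $w_{xx}^3+w_{xx}\int_0^1u_{tt}=0$ at $x=0$.
\end{remark}

\subsection{Proof Outline}
The multiplier $w$ gives decay of the energy. Once the solution is small, \eqref{smooth} and \eqref{WS} transfer the decay to higher norms.

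\subsection{Proof of Theorem \ref{thdecay}}
\step{Step 1 - Energy} In this step constants do not depend on the data. Let
\[
\Phi=(\Pi,w)+\tfrac k2\|w\|_{2\alpha}^2=(w_t,w)+2(u_t,u)+\tfrac k2\|w\|_{2\alpha}^2 .
\]
Since $\|u\|\le\|u_{xx}\|=\|w_xw_{xx}\|$, we have $|\Phi|\le CE$. By \eqref{test} with $\phi=w$, and by \eqref{B},
\[
\Phi'=\|w_t\|^2+2\|u_t\|^2-\|w_{xx}\|^2-2\|w_xw_{xx}\|^2\le-2E+C(1+E(0))\|w_t\|_{2\alpha}^2 .
\]
Take $\varepsilon=c/(1+E(0))$ with $c$ small. Then $|\varepsilon\Phi|\le E/2$, and \eqref{EI} gives $(E+\varepsilon\Phi)'\le-2\varepsilon E$. Hence $E(t)\le3E(0)e^{-\varepsilon t}$. Restarting once $E\le1$, we obtain the claim for any $\omega\le c/2$. We also require $\omega<1/k$.

\step{Step 2 - Higher Norms} For large times $Y$ lies in the ball $\mathcal O$ of Lemma \ref{frozen} with $Y_*=0$. By \eqref{smooth} and \eqref{EI},
\[
\int_{t-1}^{t}\|Y_t\|_\sH^2\le C\int_{t-2}^{t+1}\|w_t\|_{2\alpha}^2\le CE(t-2).
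\]
Apply \eqref{WS} to time translates on $[s,t]$, where $s\in(t-1,t)$. This gives $\|Y_t(t)\|_\sH\le C\|Y_t(s)\|_\sH$ at points of differentiability. Averaging in $s$ proves the decay of $Y_t$.

If $\alpha=1$, then $w\in H^1_{loc}([0,\infty);V_4)$, so \eqref{H4} holds for the solution itself. As $2+2\alpha=4$, it gives $\|w\|_4^2\le C_we^{-\omega t}$. The bound for $\|w_t\|_4$ follows from \eqref{g} and \eqref{U1}. \qed

\section{Breakdown Below the Threshold: $k=0$ or $\alpha<1/2$}\label{seccascade}
\subsection{Precise Statement of the Theorem}
\begin{theorem}\label{thcascade}
Suppose $k=0$ or $\alpha<1/2$. Put $\beta=3/4$ if $k=0$, and $\beta=\max\{3/4,2\alpha\}$ otherwise. There is $E_*>0$ with the following property. For every $1\le q<1/\beta$ and $\varepsilon>0$ there exist $T\in(0,\varepsilon)$, data $w_0,w_1\in C_c^\infty(0,1)$, and a load $p\in C^\infty([0,1]\times[0,T))$ with $\|p\|_{L^q(0,T;H)}<\varepsilon$, such that \eqref{pde} has a smooth solution on $[0,T)$ with
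\[
Y(t)\rightharpoonup0\ \text{ in }\sH,\qquad E(t)\to E_*\qquad\text{as }t\uparrow T .
\]
For these data and this load, no weak solution on $[0,T]$ satisfies the energy identity, and none that satisfies the energy inequality belongs to $C([0,T];\sH)$.
\end{theorem}

\begin{remark}
The effect is nonlinear. By Duhamel's formula, the linear beam with any load in $L^1H$ has a solution in $C([0,T];\sH)$.
\end{remark}

\subsection{Proof Outline}
Wave packets near the clamped end interact through the inertia of the rest of the beam. For two packets with frequency ratio $\rho$, the leading order equations for the amplitudes $y(\tau)\in\R^2$ are
\begin{equation}\label{ode}
\ddot y+\Lambda^2y+\mu\Lambda y=0,\qquad\mu=\tfrac12\ddot G,\qquad G=1+\Lambda y\cdot y,\qquad\Lambda=\operatorname{diag}(1,\rho).
\end{equation}
We show that a return map of \eqref{ode} is close to the standard map, and find a heteroclinic orbit by the anti-integrable method of Aubry and Abramovici \cite{AA}. Following \cite{GG1}, we glue rescaled copies of this orbit. We then build the packets and define $p$ as the residual in \eqref{pde}.

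\subsection{Proof of Theorem \ref{thcascade}}
\subsubsection{A Heteroclinic Orbit}
Solving \eqref{ode} for $\mu$, and multiplying \eqref{ode} by $\dot y$, we find
\begin{equation}\label{mu}
\mu=\frac{\Lambda\dot y\cdot\dot y-\Lambda^3y\cdot y}{1+|\Lambda y|^2},\qquad|\dot y|^2+|\Lambda y|^2+\tfrac14\dot G^2=R^2,
\end{equation}
where $R$ is constant. So \eqref{ode} is a smooth system with global solutions. Its solutions of the form $(Q,0)$ with $R>0$ satisfy $(1+Q^2)\dot Q^2+Q^2=R^2$ and are periodic. For each of them, $(0,\rho^{-1}Q(\rho\tau))$ is also a solution with the same $R$.

\begin{proposition}\label{hetero}
There are $\rho>1$, $R>0$, $c>0$, $\tau_*\in\R$, and solutions $y$ and $(Q,0)$ of \eqref{ode} with constant $R$, such that the differences
\[
y(\tau)-(Q(\tau),0)\quad(\tau\le0),\qquad y(\tau)-(0,\rho^{-1}Q(\rho\tau+\tau_*))\quad(\tau\ge0)
\]
and their first two derivatives are $O(e^{-c|\tau|})$.
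\end{proposition}

\begin{proof}
We take $R$ large and
\[
\rho=1+\delta,\qquad\delta=\frac{15}{2R^2\log R}.
\]
Identify $y$ with $y_1+iy_2\in\mathbb C$, and set
\[
r=|y|,\qquad v=|\dot y|,\qquad J=y_1\dot y_2-y_2\dot y_1,\qquad j=\frac{4\log R}RJ,\qquad\nu=\delta(2+\delta+\mu).
\]
Then
\begin{equation}\label{ode2}
\ddot y=-(1+\mu)y-i\nu y_2,\qquad\dot J=-\nu y_1y_2 .
\end{equation}
Let $\Sigma$ be the part of the energy surface where $\dot G=0$ and $G\ge R^2/2$. We follow orbits that start on $\Sigma$ with $|j|\le4$, for $0\le\tau\le3R$. In Steps 1--3, the symbols $O$ and $o$ refer to $R\to\infty$ and are uniform over these orbits.

\step{Step 1 - Radial Motion} By \eqref{mu}, $r,v\le R$ and $|\mu|r^2=O(R^2)$. So $\dot J=O(\delta R^2)$, and $J=O(R/\log R)$ throughout. Also $y\cdot\dot y=\frac12\dot G+o(1)$, hence
\[
r^2v^2=(y\cdot\dot y)^2+J^2=\tfrac14\dot G^2+o(R^2).
\]
The energy relation now gives $(1+r^2)(1+v^2)=(1+o(1))R^2$. Since $\delta R^2=o(1)$, we have $G=1+r^2+o(1)$, and \eqref{mu} yields
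\begin{equation}\label{rad}
1+v^2=(1+o(1))\frac{R^2}G,\qquad1+\mu=(1+o(1))\frac{R^2}{G^2},\qquad\frac{\dot G^2}4=R^2-G-(1+o(1))\frac{R^2}G+O(1).
\end{equation}
In particular $G(0)=(1+o(1))R^2$. With $G_1=R^2/\sqrt{\log R}$, there are three regimes:
\begin{align*}
\ddot G&=-2+o(1)&&\text{if }G\ge G_1,\\
|\dot G|&=(2+o(1))R\sqrt{1-1/G}&&\text{if }2\le G\le G_1,\\
\ddot G&\ge R^2/3&&\text{if }G\le2 .
\end{align*}
So $G$ first falls to $G_1$, during an interval $I_1$ of length $(1+o(1))R$. During a second interval $I_2$, of length $o(R)$, it falls to $2$, spends time $O(1/R)$ below $2$, and rises to $G_1$. During a third interval $I_3$, of length $(1+o(1))R$, it rises until the orbit returns to $\Sigma$. The return is transversal, so it depends continuously on the starting point.

On $I_1$ we have $G=R^2-\tau^2+o(R^2)$, and symmetrically on $I_3$. On the part of $I_2$ where $G\ge2$ we can use $G$ as the variable of integration. This gives, for $m=1,3$,
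\begin{equation}\label{ints}
\int_{I_m}G=\Big(\frac23+o(1)\Big)R^3,\quad\int_{I_2}G=o(R^3),\quad\int_{I_m}\frac1G=o\Big(\frac{\log R}R\Big),\quad\int_{I_2}\frac1G=(2+o(1))\frac{\log R}R .
\end{equation}
Moreover $\nu>0$ by \eqref{rad}. Over the whole excursion $\int\mu=0$, so $\int\nu=O(\delta R)=o(1)$.

\step{Step 2 - Angular Motion} The orbit passes close to $y=0$, so we do not use $\arg y$. Instead let $S=y^2+\dot y^2$, with complex squares, and let $\varphi$ be a continuous argument of $S$. Put $S_0=r^2+v^2$ and $n_m^2=y_m^2+\dot y_m^2$ for $m=1,2$. Direct computation gives
\begin{equation}\label{S}
\begin{gathered}
|S|^2=S_0^2-4J^2,\qquad\operatorname{Re}S=n_1^2-n_2^2,\qquad n_1^2n_2^2=\tfrac14(\operatorname{Im}S)^2+J^2,\\
y^2\bar S=r^2S_0-2J^2-2iJ\,(y\cdot\dot y)=r^2S_0+O(R|J|).
\end{gathered}
\end{equation}
By \eqref{rad}, $S_0=(1+o(1))(G+R^2/G)\ge R$. Hence $|S|=(1+o(1))S_0$, and $\varphi$ is well defined.

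By \eqref{ode2}, $\dot S=-2\mu y\dot y-2i\nu y_2\dot y$. Therefore
\[
|S|^2\dot\varphi=2\mu(v^2-r^2)J-2\nu y_2(\dot y_1\operatorname{Re}S+\dot y_2\operatorname{Im}S).
\]
Here $|y_2\dot y_1|\le n_1n_2\le|\operatorname{Im}S|+|J|$. Also $2y_1y_2=\operatorname{Im}(y^2\bar Se^{i\varphi})/|S|$. Using \eqref{S}, we obtain
\begin{equation}\label{ang}
\dot\varphi=\mathsf a\,j+O(\nu)(|j|+|\sin\varphi|),\qquad\frac{dj}{d\tau}=-\mathsf b\sin\varphi+O(\nu)|j|,
\end{equation}
where
\[
\mathsf a=\frac R{4\log R}\,\frac{2\mu(v^2-r^2)}{|S|^2}=\frac R{2G\log R}\Big(1-\frac{4r^2v^2}{S_0^2}+o(1)\Big),\qquad\mathsf b=(2+o(1))\frac{\log R}R\,\nu r^2 .
\]
In the second expression for $\mathsf a$ we used $\mu G=v^2-r^2+O(\delta S_0)$. By Step 1,
\[
\int_{I_2}\frac{r^2v^2}{S_0^2}\,\frac{d\tau}G\le\frac CR+\frac CR\int_0^\infty\frac{R^2}{(G+R^2/G)^2}\,\frac{dG}G=O\Big(\frac1R\Big).
\]
Also $\nu r^2=\delta(1+\delta)r^2+O(\delta R^2/G)$. Since $\frac43\delta R^2\log R=10$, \eqref{ints} shows that, for $m=1,3$,
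\[
\int_{I_2}\mathsf a\to1,\qquad\int_{I_2}|\mathsf a|=O(1),\qquad\int_{I_m}|\mathsf a|\to0,\qquad\int_{I_m}\mathsf b\to10,\qquad\int_{I_2}\mathsf b\to0 .
\]

Let $d$ be the initial value of $|j|+|\sin\varphi|$. By \eqref{ang} and Gr\"onwall's lemma,
\begin{equation}\label{lap}
|j|+|\sin\varphi|+|\varphi-\varphi(0)|\le Cd\qquad\text{during the excursion.}
\end{equation}
Now integrate \eqref{ang} over the three intervals in turn. Up to errors $o(1)d$, the angle $\varphi$ is constant on $I_1$ and on $I_3$, and $j$ changes by $-10\sin\varphi$ across each. Up to the same errors, $j$ is constant on $I_2$, and $\varphi$ changes by $j$ across it.

\step{Step 3 - The Return Map} A point of $\Sigma$ with $J=o(R)$ has the form
\[
y=re^{i\psi/2},\qquad\dot y=\frac{iJ\Lambda y}{\Lambda y\cdot y},
\]
where $r$ is the larger positive root of the energy relation. Thus $(\psi,j)$ parametrizes these points continuously. Changing $\psi$ by $2\pi$ reverses the sign of $(y,\dot y)$, which is a symmetry of \eqref{ode}. By \eqref{S}, on $\Sigma$ we may choose the branches so that $\psi-\varphi=\arg(y^2\bar S)=o(1)|j|$. So Step 2 defines a continuous return map $(\psi,j)\mapsto(\psi^+,j^+)$ on $\R\times[-4,4]$ with
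\begin{equation}\label{std}
\psi^+-\psi=j-10\sin\psi+e(\psi,j)=j^++10\sin\psi^++e'(\psi,j).
\end{equation}
Here $e,e'$ are continuous and $|e|+|e'|\le o(1)(|j|+|\sin\psi|)$.

\step{Step 4 - A Connecting Orbit} Write $e_n=e(\psi_n,j_n)$ and $e'_n=e'(\psi_n,j_n)$. By \eqref{std}, a sequence $(\psi_n,j_n)_{n\in\mathbb Z}$ with $|j_n|\le4$ is an orbit if and only if, for all $n$,
\begin{equation}\label{fp}
\begin{aligned}
20\sin\psi_n&=-(\psi_{n+1}-2\psi_n+\psi_{n-1})+e_n-e'_{n-1},\\
2j_n&=\psi_{n+1}-\psi_{n-1}-e_n-e'_{n-1}.
\end{aligned}
\end{equation}
Let $\sigma_n=0$ for $n\le0$ and $\sigma_n=\pi$ for $n\ge1$, and let $\theta_n=2^{-\operatorname{dist}(n,\{0,1\})}$. The set $\mathcal X$ of sequences with
\[
|\psi_n-\sigma_n|\le\theta_n,\qquad|j_n|\le4\theta_n
\]
is convex, and compact in the product topology. {\em Fix} $R$ so large that $|e_n|+|e'_{n-1}|\le\theta_n/2$ on $\mathcal X$.

Call the right-hand sides of \eqref{fp} $X_n$ and $X_n'$. Since $\theta_{n\pm1}\le2\theta_n$, on $\mathcal X$ we have
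\[
|X_n|\le(\pi+\tfrac{13}2)\theta_n\le10\theta_n,\qquad|X'_n|\le(\pi+\tfrac92)\theta_n\le8\theta_n .
\]
Therefore
\[
(\psi_n,j_n)_n\longmapsto\Big(\sigma_n+\cos\sigma_n\,\arcsin\frac{X_n}{20},\ \frac{X'_n}2\Big)_n
\]
is a continuous map of $\mathcal X$ into itself. By the Schauder-Tychonoff theorem it has a fixed point, which solves \eqref{fp}.

Let $y$ be a corresponding solution of \eqref{ode}. By \eqref{lap}, $|j|+|\varphi-\sigma_n|\le C\theta_n$ during its $n$th excursion, and each excursion lasts between $R$ and $3R$. By \eqref{S}, $n_1n_2$ decays exponentially in both time directions. Also $n_1^2-n_2^2=|S|\cos\varphi$, with $|S|$ bounded below. Hence $n_2$ decays exponentially as $\tau\to-\infty$, and $n_1$ does so as $\tau\to+\infty$.

As $\tau\to-\infty$, then, $y_1$ solves the one-mode equation, and has one-mode energy $R^2$, up to exponentially small errors. In action-angle coordinates for that equation, its angular velocity converges exponentially. So it has an asymptotic phase, which determines $Q$. The same argument for $\rho y_2(\tau/\rho)$ as $\tau\to+\infty$ determines $\tau_*$. The bound on second derivatives follows from the equation.
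\end{proof}

\subsubsection{The Cascade}
From now on the objects in Proposition \ref{hetero} are fixed. Let $\lambda_n=\lambda_0\rho^n$ for $n\ge0$, with $\lambda_0$ large. Constants are independent of $n$ and $\lambda_0$.

\step{Step 5 - Gluing} For a finitely supported sequence $a(t)=(a_m(t))_{m\ge0}$ define
\[
\mu[a]=\frac12\frac{d^2}{dt^2}\sum_m\lambda_ma_m^2,\qquad g_m[a]=\ddot a_m+\lambda_m^2a_m+\mu[a]\lambda_ma_m .
\]
Given $t_n$, let $a^{(n)}$ have components $(a_n,a_{n+1})=\lambda_n^{-1}y(\lambda_n(t-t_n))$, with all others zero. By \eqref{ode}, $g_m[a^{(n)}]=0$ for all $m$.

Set $t_0=0$. Let $t_{n+1}$ be the smallest time such that $\lambda_n(t_{n+1}-t_n)\ge3c^{-1}\log\lambda_n$ and $\lambda_{n+1}(t_{n+1}-t_n)+\tau_*$ is a multiple of the period of $Q$. Then
\begin{equation}\label{tn}
t_{n+1}-t_n\le C\lambda_n^{-1}\log\lambda_n .
\end{equation}
So $T=\lim t_n$ is finite, and it tends to zero as $\lambda_0\to\infty$.

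On the middle third of $[t_n,t_{n+1}]$, both $a^{(n)}$ and $a^{(n+1)}$ are close to the sequence whose only nonzero component is $a_{n+1}=\lambda_{n+1}^{-1}Q(\lambda_{n+1}(t-t_{n+1}))$. More precisely, Proposition \ref{hetero} gives there
\[
|\partial_t^l(a^{(n)}-a^{(n+1)})|\le C\lambda_n^{l-2},\qquad l=0,1,2 .
\]
Let $\chi_n$ be a rescaled smooth step that rises from $0$ to $1$ on this middle third. Put $a=(1-\chi_n)a^{(n)}+\chi_na^{(n+1)}$ on $[t_n,t_{n+1}]$. Then $a$ is smooth on $[0,T)$. On $[t_n,t_{n+1}]$ only $a_n,a_{n+1},a_{n+2}$ can be nonzero, and with $\lambda=\lambda_n$,
\begin{equation}\label{a}
\begin{gathered}
|\partial_t^la_m|\le C\lambda^{l-1}\quad(l\le2),\qquad|g_m[a]|\le C,\\
\sum_m(\dot a_m^2+\lambda_m^2a_m^2)+\Big(\sum_m\lambda_ma_m\dot a_m\Big)^2=R^2+O(\lambda^{-1}).
\end{gathered}
\end{equation}

\step{Step 6 - Wave Packets} Fix $\chi\in C_c^\infty(0,1)$ with $\|\chi\|=1$. Define
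\[
f_m(x)=\sqrt2\,\lambda_m^{1/8}\chi(\lambda_m^{1/4}x)\cos(\lambda_m^{1/2}x),\qquad w(x,t)=\sum_ma_m(t)f_m(x),
\]
and let $p$ be the left-hand side of the first equation in \eqref{pde}. Since $f_m\in\bigcap_sV_s$, both $w$ and $p$ are smooth for $t<T$, and $w$ is a strong solution on compact subintervals of $[0,T)$.

Fix $t\in[t_n,t_{n+1}]$, and write $\lambda=\lambda_n$ and $\ell=\lambda^{-1/4}$. Then $w$ is supported in $(0,\ell)$. For $m,m'\in\{n,n+1,n+2\}$ and $l\le4$,
\begin{gather*}
\|\partial_x^lf_m\|\le C\lambda^{l/2},\qquad\|\partial_x^lf_m\|_{L^\infty}\le C\lambda^{l/2+1/8},\qquad(f_m,f_{m'})=\delta_{mm'}+O(\ell),\\
\|\partial_x^2f_m+\lambda_mf_m\|\le C\lambda\ell,\qquad\|\partial_x^4f_m-\lambda_m^2f_m\|\le C\lambda^2\ell .
\end{gather*}
The near orthogonality follows from one integration by parts, as $\rho>1$ is fixed. By \eqref{a}, for every $x$,
\[
|u_t|\le\|w_x\|\|w_{xt}\|\le C,\qquad|u_{tt}|\le\|w_{xt}\|^2+\|w_x\|\|w_{xtt}\|\le C\lambda .
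\]
For $x\ge\ell$ we have $u=-\frac12\|w_x\|^2$. Since $(\partial_xf_m,\partial_xf_{m'})=\lambda_m\delta_{mm'}+O(\lambda\ell)$, it follows that
\begin{equation}\label{u}
u_t=-\sum_m\lambda_ma_m\dot a_m+O(\ell),\qquad u_{tt}=-\mu[a]+O(\lambda\ell)\qquad(x\ge\ell).
\end{equation}
Hence $\int_x^1u_{tt}=-\mu[a]+O(\lambda\ell)$ on the support of $w$. With errors measured in $H$,
\begin{align*}
w_{tt}+\partial_x^4w&=\sum_m(\ddot a_m+\lambda_m^2a_m)f_m+O(\lambda\ell),\\
\partial_x\Big[w_x\int_x^1u_{tt}\Big]&=w_{xx}\int_x^1u_{tt}-w_xu_{tt}=\mu[a]\sum_m\lambda_ma_mf_m+O(\lambda\ell).
\end{align*}
The cubic terms in \eqref{U1} are $O(\lambda^{1/4})$ in $H$. Also $\|\cA^\alpha w_t\|\le\|w_t\|^{1-\alpha}\|\cA w_t\|^\alpha\le C\lambda^{2\alpha}$. Therefore
\[
\|p(t)\|\le\Big\|\sum_mg_m[a]f_m\Big\|+C\lambda^{3/4}+Ck\lambda^{2\alpha}\le C\lambda^\beta .
\]
By \eqref{tn},
\[
\int_0^T\|p\|^q\,dt\le C\sum_n\lambda_n^{q\beta-1}\log\lambda_n,
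\]
which tends to zero as $\lambda_0\to\infty$, because $q\beta<1$.

\step{Step 7 - Conclusion} We have $\|w_xw_{xx}\|\le C\lambda^{-3/8}$. With \eqref{a}, \eqref{u} and the estimates for $f_m$, this gives $2E(t)=R^2+O(\ell)$. So $E(t)\to E_*=R^2/2$. On the other hand, $Y(t)$ is bounded in $\sH$ and its support shrinks to the point $x=0$, so $Y(t)\rightharpoonup0$. Also $\Pi(t)\rightharpoonup0$, because $(\Pi,\phi)=(w_t,\phi)+(u_t,B(w,\phi))$ and $B(w,\phi)\to0$ by \eqref{Bc}.

By \eqref{WS}, a weak solution on $[0,T]$ that has the same data and load and satisfies the energy inequality equals $w$ on $[0,T)$. By weak continuity of its displacement and momentum, its state at time $T$ is zero. Its energy therefore jumps from $E_*$ to $0$. It is neither continuous in $\sH$ nor does it satisfy \eqref{EI}. \qed

\section{Comments, Open Problems, and Future Work}\label{open}
Theorems \ref{thweak} and \ref{thcascade} determine exactly when \eqref{pde} is globally well-posed for finite energy data and loads in $L^1_tL^2_x$, with continuous solutions obeying the energy identity. The following questions remain.
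\begin{itemize}
\item {\bf Unloaded or smoothly loaded beams below the threshold.} We have not decided whether $T^*$ in Theorem \ref{thstrong} can be finite. The load in Theorem \ref{thcascade} compensates for the transport of the packets and for the variation of the axial force across them. Removing it would require control of the waves that these effects generate.
\item {\bf Small energies.} The energy $E_*$ is large. We do not know whether the undamped beam is globally well-posed at small energy.
\item {\bf Flow-driven dynamics.} Theorem \ref{thweak} suggests that attractors and limit cycles can be studied in the natural energy space for the non-conservative loads of \cite{dghw}, with nonlinear inertia retained.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AA} Aubry, S. and Abramovici, G., 1990. Chaotic trajectories in the standard map. The concept of anti-integrability. {\em Physica D}, 43, pp.199--219.

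\bibitem{BT} Burchard, A. and Thomas, L.E., 2003. On the Cauchy problem for a dynamical Euler's elastica. {\em Communications in Partial Differential Equations}, 28, pp.271--300.

\bibitem{CM} Caflisch, R.E. and Maddocks, J.H., 1984. Nonlinear dynamical theory of the elastica. {\em Proceedings of the Royal Society of Edinburgh A}, 99, pp.1--23.

\bibitem{CT} Chen, S.P. and Triggiani, R., 1989. Proof of extensions of two conjectures on structural damping for elastic systems. {\em Pacific J. of Mathematics}, 136(1), pp.15--55.

\bibitem{CET} Constantin, P., E, W. and Titi, E.S., 1994. Onsager's conjecture on the energy conservation for solutions of Euler's equation. {\em Communications in Mathematical Physics}, 165, pp.207--209.

\bibitem{Daf} Dafermos, C.M., 1979. The second law of thermodynamics and stability. {\em Archive for Rational Mechanics and Analysis}, 70, pp.167--179.

\bibitem{dghw} Deliyianni, M., Gudibanda, V., Howell, J. and Webster, J.T., 2020. Large deflections of inextensible cantilevers: modeling, theory, and simulation. {\em Mathematical Modelling of Natural Phenomena}, 15, p.44.

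\bibitem{DLW} Deliyianni, M., Lasiecka, I. and Webster, J.T., 2025. Large deflections of a flow-driven cantilever with Kutta-Joukowski flow conditions. arXiv:2509.23306.

\bibitem{DW} Deliyianni, M. and Webster, J.T., 2021. Theory of solutions for an inextensible cantilever. {\em Applied Mathematics \& Optimization}, 84 (Suppl 2), pp.1345--1399. arXiv:2005.11836.

\bibitem{inext1} Dowell, E. and McHugh, K., 2016. Equations of motion for an inextensible beam undergoing large deflections. {\em J. of Applied Mechanics}, 83(5), p.051007.

\bibitem{GG1} Ghisi, M. and Gobbino, M., 2022. A road map to the blow-up for a Kirchhoff equation with external force. arXiv:2211.06711.

\bibitem{GG2} Ghisi, M. and Gobbino, M., 2026. Billiards, refraction, and blow-up for Kirchhoff equations. arXiv:2609.14502.

\bibitem{Mon} Monniaux, S., 1999. Uniqueness of mild solutions of the Navier-Stokes equation and maximal $L^p$-regularity. {\em Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 328, pp.663--668.

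\end{thebibliography}
\end{document}
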